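\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\cone}{cone}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hamel bases with small cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s used the continuum hypothesis to construct a Hamel basis whose non-negative rational combinations form a null set. We show in ZFC that this set can have Hausdorff dimension zero, and we determine exactly which restrictions on the coefficients allow such a basis. Once products of two basis elements are admitted, the existence of a null cone, or of a meagre one, is independent of ZFC.
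\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamel basis} is a basis of $\R$ over $\Q$. For $A\subseteq\R$, let $\cone(A)$ be the set of finite linear combinations of elements of $A$ with non-negative rational coefficients. In~\cite{Erdos}, Erd\H{o}s proved that the integer combinations of a Hamel basis never form a measurable set, whereas under the continuum hypothesis (CH) there is a Hamel basis $H$ with $\cone(H)$ null. Following H.~Miller~\cite{Miller}, Muthuvel~\cite{Muthuvel} obtained from Martin's axiom a basis whose cone is both null and meagre. Ciesielski and Pawlikowski~\cite{CP} obtained a null cone from the Covering Property Axiom, and recorded as open the question whether ZFC suffices.

In this paper we show that it does, and that the cone can be made as small as any given gauge demands.

\begin{definition}\label{def:small}
A \emph{gauge} is a non-decreasing function $g\colon(0,\infty)\to(0,\infty)$ with $g(t)\to0$ as $t\to0$. A set $K\subset\R$ is \emph{$g$-thin} if for every $\eps>0$ there are $\rho<\eps$ and $n<\w$ such that $n\,g(\rho)<\eps$ and $K$ is covered by $n$ closed intervals of length~$\rho$. A set is \emph{$g$-small} if it is a countable union of $g$-thin sets.
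\end{definition}

The closure of a $g$-thin set is $g$-thin, so a $g$-small set is contained in an $F_\sigma$ set of Hausdorff $g$-measure zero. If $g(t)=1/\log(1/t)$ near $0$, then this $F_\sigma$ set has Hausdorff dimension zero, and so is both null and meagre.

The construction from CH makes little use of linearity, and works just as well for polynomials with non-negative coefficients. In ZFC the situation changes already in degree two. We write $A\cdot A=\{ab: a,b\in A\}$.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item For every gauge $g$ there is a Hamel basis $H$ such that $\cone(H)$ is $g$-small.
\item If ZFC is consistent, then the existence of a Hamel basis $H$ with $\cone(H\cdot H)$ null is independent of ZFC. The same holds with ``meagre'' in place of ``null''.
\end{enumerate}
\end{theorem}

The first part is an instance of a characterisation, which also explains why integer combinations behave differently.

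\begin{definition}\label{def:pattern}
A \emph{pattern} is a finite non-empty sequence of non-zero rationals. A pattern $c=(c_1,\dots,c_m)$ \emph{occurs} in a pattern $q=(q_1,\dots,q_n)$ if there are a rational $\lambda\ne0$ and an injection $\iota$ such that $q_{\iota(i)}=\lambda c_i$ for all $i\le m$. A set $\F$ of patterns \emph{omits} $c$ if $c$ occurs in no member of~$\F$. For $H\subseteq\R$ we let
\[ \F(H)=\Big\{\sum_{i\le n}q_ih_i \,:\, (q_1,\dots,q_n)\in\F \text{ and } h_1,\dots,h_n\in H\text{ are distinct}\Big\}. \]
\end{definition}

\begin{theorem}\label{thm:patterns}
The following are equivalent for a set $\F$ of patterns.
\begin{enumerate}
\item $\F$ omits some pattern.
\item For every gauge $g$ there is a Hamel basis $H$ such that $\F(H)$ is $g$-small.
\item There is a Hamel basis $H$ such that $\F(H)$ is null or meagre.
\end{enumerate}
\end{theorem}

For example, the positive patterns omit $(1,-1)$ and the patterns of odd integers omit $(1,2)$, while the integer patterns omit nothing.

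\smallskip

The closest earlier work in ZFC that we know of is Haight's~\cite{Haight}. He constructed an $F_\sigma$ set $E$ such that $E-E=\R$ and every $k$-fold sumset of $E$ is null. A Hamel basis chosen inside $E$ has a null cone, so the bare measure-zero case of Theorem~\ref{thm:main}(1) can be deduced from his theorem, although we have not seen this noted. Our construction is direct and uses the familiar device of rounding at rapidly decreasing scales. It handles all gauges and all patterns. Mili\'cevi\'c~\cite{Milicevic} extended the version of Haight's theorem for the rings $\Z/N\Z$ to sums which include up to three products. The main step toward Theorem~\ref{thm:main}(2) is a Fourier estimate which shows that, for analytic sets of reals, such an extension is impossible with $336$ products (Corollary~\ref{cor:analytic}).

\subsection{Proof of Theorem~\ref{thm:main}}

A Hamel basis provides a way of writing each real $x$ as a difference $a(x)-b(x)$ of two elements of its cone. Conversely, given such functions $a$ and $b$, we can choose a basis among their values. Adding the same amount to $a(x)$ and $b(x)$ does not change $x$, and this freedom is enough to control positive linear forms. We will see that it is not enough to control quadratic forms if $a$ and $b$ are measurable. To deal with arbitrary $a$ and $b$, we pass to models in which every function behaves like a measurable one on a large set. We use two principles.
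\begin{itemize}
\item[(M)] For every countable family of subsets of $[0,1]$, Lebesgue measure extends to a countably additive measure on a $\sigma$-algebra containing the family.
\item[(C)] Every function from $2^\w$ to $2^\w$ has a continuous restriction to some non-meagre set.
\end{itemize}
Carlson~\cite{Carlson} proved that (M) is consistent relative to ZFC, and Shelah~\cite{Sh473} did the same for~(C). Greenberg and Shelah~\cite{GS} showed, from a measurable cardinal, that (C) can hold with the continuum Cohen measurable.

Let $\Sigma(A)$ be the set of sums of $336$ elements of $A\cdot A$, with repetitions allowed.

\begin{proposition}\label{prop:main}\
\begin{enumerate}
\item\label{item:null} If \textup{(M)} holds and $A-A=\R$, then $\Sigma(A)$ is not null.
\item\label{item:meagre} If \textup{(C)} holds and $A-A=\R$, then $\Sigma(A)$ is not meagre.
\item\label{item:CH} If CH holds, then there is a Hamel basis $H$ such that the cone generated by all finite products of elements of $H$ is null, and another for which this cone is meagre.
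\end{enumerate}
\end{proposition}

Part (1) of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:patterns}: if $\F$ is the set of positive patterns, then $\cone(H)=\F(H)\cup\{0\}$. For part (2), let $H$ be any Hamel basis and let $A=\cone(H)$. Then $A-A=\R$ and $\Sigma(A)\subseteq\cone(H\cdot H)$. So $\cone(H\cdot H)$ is non-null under (M) and non-meagre under~(C). The consistency of the opposite statements is given by~\eqref{item:CH}.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} collects some standard facts. In Section~\ref{sec:linear} we prove Theorem~\ref{thm:patterns}. Section~\ref{sec:quadratic} contains the Fourier estimate. In Section~\ref{sec:large} we use it to prove~\eqref{item:null} and~\eqref{item:meagre} of Proposition~\ref{prop:main}, and in Section~\ref{sec:CH} we prove~\eqref{item:CH}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Powers of large sets}

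Let $\nu$ be a Borel probability measure on a Polish space. A set is \emph{$\nu$-full} if all of its Borel supersets have measure~$1$.

\begin{fact}\label{fact:full}
If $Y$ is $\nu$-full, then $Y^k$ is $\nu^k$-full for all $k\ge1$.
\end{fact}

Indeed, let $B\supseteq Y^{k+1}$ be Borel. The set of $y$ for which the section $B_y$ has $\nu^k$-measure $1$ is Borel, and by induction it contains~$Y$. Fubini's theorem now shows that $B$ has measure~$1$. The Kuratowski--Ulam theorem similarly gives:

\begin{fact}\label{fact:KU}
If $X\subseteq\R$ is non-meagre, then $X^k$ is non-meagre in $\R^k$ for all $k\ge1$.
\end{fact}

\subsection{Spread measures}

Let $\Delta\colon\R^2\to\R$ be the map $(a,b)\mapsto a-b$.

\begin{definition}
A Borel probability measure $\nu$ on $\R^2$ is \emph{spread} if it has compact support and its image under $\Delta$ is at most a constant multiple of Lebesgue measure.
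\end{definition}

We write $s\lesssim t$ if $s\le Ct$ for a constant $C$ which depends only on the measures under discussion. If $\nu$ is spread, then $\nu(B)\lesssim r$ for every Borel set $B$ of diameter at most~$r$. The Fourier transform of $\nu$ is $\hat\nu(\eta)=\int e^{-2\pi i\,\eta\cdot v}\,d\nu(v)$.

\begin{lemma}\label{lem:L2}
If $\nu$ is spread and $R\ge1$, then $\int_{|\eta|\le R}|\hat\nu(\eta)|^2\,d\eta\lesssim R$.
\end{lemma}

\begin{proof}
The formula for the Fourier transform of a Gaussian gives
\[ \int|\hat\nu(\eta)|^2e^{-\pi|\eta|^2/R^2}\,d\eta
 =R^2\iint e^{-\pi R^2|v-v'|^2}\,d\nu(v')\,d\nu(v). \]
Fix $v$, and split the inner integral according to the integer part $j$ of $R|v-v'|$. This shows that it is $\lesssim\sum_{j\ge0}e^{-\pi j^2}(j+1)/R\lesssim1/R$.
\end{proof}

\section{Linear forms}\label{sec:linear}

The following lemma splits each real along a prescribed vector of coefficients.

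\begin{lemma}\label{lem:splitting}
Let $c\in\Q^m$ be non-zero and let $g$ be a gauge. There is a function $a\colon[0,1)\to\R^m$ such that:
\begin{enumerate}
\item $c\cdot a(x)=x$ for all $x$; and
\item the set of all sums $\sum_{j\le k}r_j\cdot a(x_j)$, where $k\ge1$, the points $x_j$ are distinct and each $r_j\in\Q^m\setminus\Q c$, is $g$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $r\in\Q^m\setminus\Q c$ is linearly independent of $c$, so we can fix $z_r\in\R^m$ with $c\cdot z_r=0$ and $r\cdot z_r=1$.

A \emph{task} is a tuple $\tau=(I_1,\dots,I_k;r_1,\dots,r_k)$, where $k\ge1$, the $I_j$ are pairwise disjoint half-open dyadic subintervals of $[0,1)$, and $r_j\in\Q^m\setminus\Q c$. For a function $a\colon[0,1)\to\R^m$, let
\[ K(\tau,a)=\Big\{\sum_{j\le k}r_j\cdot a(x_j)\,:\,x_j\in I_j\text{ for all }j\le k\Big\}. \]
The set in (2) is the union of the countably many sets $K(\tau,a)$, so it suffices to make each of them $g$-thin. Let $a_0(x)=xc/|c|^2$. If $m=1$ there are no tasks, and $a_0$ is as required. Otherwise, let $\seq{\tau_n}_{n<\w}$ list every task infinitely often.

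Starting with $a_0$ and $\eps_0=1$, we define bounded functions $a_n$ which satisfy~(1), and numbers $\eps_n>0$. Suppose that $a_n$ and $\eps_n$ are given, and that $\tau_n=(I_1,\dots,I_k;r_1,\dots,r_k)$. Choose $d>0$ such that $d|z_{r_j}|\le\eps_n/2$ for all $j\le k$. For $x\in I_j$, let $\theta(x)\in[0,d)$ be the remainder of $r_j\cdot a_n(x)$ modulo~$d$, and let
\[ a_{n+1}(x)=a_n(x)-\theta(x)z_{r_j}. \]
Outside $\bigcup_jI_j$, let $a_{n+1}=a_n$. Then $a_{n+1}$ satisfies (1), and $|a_{n+1}-a_n|\le\eps_n/2$ everywhere. For $x\in I_j$ we have $r_j\cdot a_{n+1}(x)\in d\Z$. So $F_n=K(\tau_n,a_{n+1})$ is a bounded subset of $d\Z$, and hence is finite. Choose a positive $\eps_{n+1}\le\eps_n/2$ so small that the number $\rho_n=2\eps_{n+1}\sum_{j\le k}|r_j|$ satisfies
\[ \rho_n<2^{-n}\quad\text{and}\quad|F_n|\,g(\rho_n)<2^{-n}. \]

The functions $a_n$ converge uniformly to a function $a$ which satisfies~(1), and
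\[ |a-a_{n+1}|\le\sum_{l\ge n+1}\eps_l/2\le\eps_{n+1}. \]
Thus $K(\tau_n,a)$ is covered by the closed intervals of length $\rho_n$ centred at the points of~$F_n$. Since every task $\tau$ is listed infinitely often, $K(\tau,a)$ is $g$-thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
(1)$\Rightarrow$(2). Suppose that $\F$ omits $c=(c_1,\dots,c_m)$. Let $a=(a^1,\dots,a^m)$ be given by Lemma~\ref{lem:splitting}. The rational span of the set
\[ \{a^i(x)\,:\,i\le m,\ x\in[0,1)\} \]
contains $[0,1)$, so this set contains a Hamel basis~$H$. For each $h\in H$ fix one pair $(x,i)$ with $h=a^i(x)$. Distinct elements of $H$ receive distinct pairs.

Let $y=\sum_lq_lh_l$, where $q\in\F$ and the $h_l\in H$ are distinct. Group the terms according to the first coordinate of the pair assigned to~$h_l$. This gives $y=\sum_{j\le k}r_j\cdot a(x_j)$, where the $x_j$ are distinct, each $r_j\in\Q^m$ is non-zero, and the non-zero entries of $r_j$ are entries of $q$ in distinct positions. If $r_j=\lambda c$, then $\lambda\ne0$ and all entries of $r_j$ are non-zero, so $c$ occurs in~$q$. This is not the case. Hence $y$ belongs to the $g$-small set described in Lemma~\ref{lem:splitting}.

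(2)$\Rightarrow$(3). Take $g(t)=t$.

(3)$\Rightarrow$(1). Suppose that $\F$ omits no pattern, and let $H$ be any Hamel basis. Fix a countably infinite $H_0\subset H$, and let $L$ be its rational span. Write a given $x\ne0$ as $\sum_{i\le m}c_ih_i$, with $c$ a pattern and the $h_i\in H$ distinct. Say $c$ occurs in $q\in\F$, witnessed by $\lambda$ and~$\iota$. Put $h_i$ in position $\iota(i)$, and fill the other positions of $q$ with distinct elements of $H_0\setminus\{h_1,\dots,h_m\}$. We see that $\lambda x+y\in\F(H)$ for some $y\in L$. Therefore
\[ \R\setminus\{0\}\subseteq\bigcup_{\lambda\in\Q\setminus\{0\}}\ \bigcup_{y\in L}\lambda^{-1}(\F(H)-y). \]
This is a countable union, so $\F(H)$ is neither null nor meagre.
\end{proof}

\section{Quadratic forms}\label{sec:quadratic}

We now find a quadratic form with non-negative coefficients which no measurable splitting can control. The estimate is in the spirit of Bourgain's work on Fourier decay and the sum-product phenomenon~\cite{Bourgain}, but it needs only Lemma~\ref{lem:L2} and a counting argument.

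Given points $u=(a,b)$ and $w$ of $\R^2$, let
\[ z_1=w+(a,0),\quad z_2=w+(b,0),\quad z_3=w+(0,a),\quad z_4=w+(0,b). \]
Given four more points $v_1,\dots,v_4\in\R^2$, let
\[ P_0(u,w,v_1,v_2,v_3,v_4)=\sum_{j=1}^4v_j\cdot z_j. \]
When expanded, $P_0$ is a sum of $12$ products, each of two coordinates of its arguments.

\begin{lemma}\label{lem:decay}
Let $u,w,v_1,\dots,v_4$ be independent random points of $\R^2$ whose laws are spread. Then for all real $\xi$ with $|\xi|\ge1$,
\[ \big|\E\,e^{-2\pi i\xi P_0(u,w,v_1,\dots,v_4)}\big|\lesssim|\xi|^{-1/27}. \]
\end{lemma}

\begin{proof}
Let $N=|\xi|$, let $\eps=1/27$, and let $\nu_j$ be the law of~$v_j$. Integrating first over the $v_j$, we get
\begin{equation}\label{eq:product}
\E\,e^{-2\pi i\xi P_0}=\E\prod_{j=1}^4\hat\nu_j(\xi z_j).
\end{equation}
Fix a disc $D$, independent of $\xi$, which almost surely contains $z_1,\dots,z_4$. Partition the plane into a grid of half-open squares of side $1/N$, with sides parallel to the axes. Call a square \emph{marked} if it contains a point $z\in D$ such that $|\hat\nu_j(\xi z)|\ge N^{-\eps}$ for some~$j$.

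We first show that
\begin{equation}\label{eq:marked}
\text{the number of marked squares is}\ \lesssim N^{1+4\eps}.
\end{equation}
Choose a witness $z$ in each marked square. The functions $\hat\nu_j$ are Lipschitz, since the $\nu_j$ have compact support. So for some constant $\kappa\in(0,1)$, we have $\sum_j|\hat\nu_j|^2\ge N^{-2\eps}/4$ on the disc of radius $\kappa N^{-\eps}$ about~$\xi z$. The integral of $\sum_j|\hat\nu_j|^2$ over this disc is $\gtrsim N^{-4\eps}$. The centres $\xi z$ lie in distinct squares of a unit grid, so the discs have bounded overlap. They all lie within distance $\lesssim N$ of the origin. Now~\eqref{eq:marked} follows from Lemma~\ref{lem:L2}.

Let $\Omega$ be the event that all of $z_1,\dots,z_4$ lie in marked squares. Outside $\Omega$, the product in~\eqref{eq:product} almost surely has modulus at most $N^{-\eps}$. It remains to bound the probability of~$\Omega$.

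Call a row or a column of the grid \emph{crowded} if it contains more than $N^{2/3}$ marked squares. By~\eqref{eq:marked}, there are $\lesssim N^{1/3+4\eps}$ crowded rows and columns. We cover $\Omega$ by three events.

\smallskip
\emph{The row and the column of $w$ are both crowded.} Then $w$ lies in one of $\lesssim N^{2/3+8\eps}$ squares. Each of these has probability $\lesssim1/N$, so this event has probability $\lesssim N^{8\eps-1/3}$.

\smallskip
\emph{$\Omega$ holds and the row of $w$ is not crowded.} The points $z_1$ and $z_2$ lie in the row of~$w$. So $z_1\in Q$ and $z_2\in Q'$ for some marked squares $Q,Q'$ in a common row which is not crowded. By~\eqref{eq:marked}, there are $\lesssim N^{1+4\eps}N^{2/3}$ such pairs. Fix one. Since $z_1-z_2=(\Delta(u),0)$, the conditions $z_1\in Q$ and $z_2\in Q'$ confine $\Delta(u)$ to a fixed interval of length~$2/N$. This has probability $\lesssim1/N$. Given $u$, the condition $z_1\in Q$ confines the independent point $w$ to a square of side $1/N$, which again has probability $\lesssim1/N$. Summing over the pairs, we see that this event has probability $\lesssim N^{5/3+4\eps}N^{-2}=N^{4\eps-1/3}$.

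\smallskip
\emph{$\Omega$ holds and the column of $w$ is not crowded.} The same argument, using $z_3-z_4=(0,\Delta(u))$, gives the same bound.

\smallskip
Thus the modulus of~\eqref{eq:product} is $\lesssim N^{-\eps}+N^{8\eps-1/3}=2N^{-1/27}$.
\end{proof}

For the rest of the paper let $k=6\cdot28$, and let $P\colon(\R^2)^k\to\R$ be the sum of $28$ copies of $P_0$ in disjoint sets of variables. Since $12\cdot28=336$, for every $A\subseteq\R$ we have
\begin{equation}\label{eq:range}
P\big[(A\times A)^k\big]\subseteq\Sigma(A).
\end{equation}

\begin{proposition}\label{prop:density}
If $\nu_1,\dots,\nu_k$ are spread, then the image of $\nu_1\times\dots\times\nu_k$ under $P$ has a continuous density with respect to Lebesgue measure.
\end{proposition}

\begin{proof}
The image is the convolution of $28$ measures to which Lemma~\ref{lem:decay} applies. So its Fourier transform is bounded, and has modulus $\lesssim|\xi|^{-28/27}$ for $|\xi|\ge1$. It is therefore integrable, and Fourier inversion gives the density.
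\end{proof}

\begin{corollary}\label{cor:compact}
Let $G_1,\dots,G_k\subset\R^2$ be compact, and suppose that each $\Delta[G_j]$ has positive Lebesgue measure. Then $P[G_1\times\dots\times G_k]$ has non-empty interior.
\end{corollary}

\begin{proof}
For $x\in\Delta[G_j]$, let $s_j(x)$ be the point of $G_j\cap\Delta^{-1}\{x\}$ with least first coordinate. This coordinate is a lower semicontinuous function of $x$, so $s_j$ is Borel. Let $\nu_j$ be the image under $s_j$ of normalised Lebesgue measure on $\Delta[G_j]$. Then $\nu_j$ is spread and is carried by~$G_j$. The compact set $P[G_1\times\dots\times G_k]$ thus carries a probability measure with a continuous density, and so contains the non-empty open set on which that density is positive.
\end{proof}

\begin{corollary}\label{cor:analytic}
If $A\subseteq\R$ is analytic and $A-A$ is not null, then $\Sigma(A)$ has non-empty interior.
\end{corollary}

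\begin{proof}
By the Jankov--von Neumann uniformisation theorem, there is a Lebesgue measurable function $v\colon A-A\to A\times A$ with $\Delta(v(x))=x$. By Lusin's theorem, $v$ is continuous on a compact set $K$ of positive measure. Apply Corollary~\ref{cor:compact} with every $G_j$ equal to $v[K]$, and use~\eqref{eq:range}.
\end{proof}

\section{Models without small quadratic cones}\label{sec:large}

In this section we prove~\eqref{item:null} and~\eqref{item:meagre} of Proposition~\ref{prop:main}. Fix $A\subseteq\R$ with $A-A=\R$, and choose a function $v\colon[0,1]\to A\times A$ such that $\Delta(v(x))=x$ for all~$x$.

\begin{proof}[Proof of Proposition~\ref{prop:main}\eqref{item:null}]
Apply (M) to the $v$-preimages of the members of a countable base for~$\R^2$. We obtain an extension $\mu$ of Lebesgue measure on $[0,1]$ for which $v$ is measurable. Choose a closed disc $D$ with $\mu(v^{-1}[D])>0$, and for Borel $B\subseteq\R^2$ let
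\[ \nu(B)=\frac{\mu(v^{-1}[B\cap D])}{\mu(v^{-1}[D])}. \]
Since $\Delta\circ v$ is the identity and $\mu$ extends Lebesgue measure, $\nu$ is spread. The set $A\times A$ is $\nu$-full, as it contains the range of~$v$.

Suppose that $\Sigma(A)$ is contained in a Borel null set~$Z$. By~\eqref{eq:range}, the Borel set $P^{-1}[Z]$ contains $(A\times A)^k$, so by Fact~\ref{fact:full} its $\nu^k$-measure is~$1$. By Proposition~\ref{prop:density} its $\nu^k$-measure is~$0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}\eqref{item:meagre}]
We first transfer (C) to~$v$. Let $\varphi\colon2^\w\to[0,1]$ be given by binary expansion; it restricts to a homeomorphism between co-countable sets. Let $\psi$ be a continuous map from a subset of $2^\w$ onto $\R^2$, and choose $f\colon2^\w\to\operatorname{dom}\psi$ with $\psi\circ f=v\circ\varphi$. Applying (C) to $f$, we obtain a non-meagre set $X\subseteq[0,1]$ such that $v{\restriction}X$ is continuous. By shrinking $X$ we may assume that $v[X]$ is bounded.

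Suppose that $\Sigma(A)\subseteq\bigcup_{n<\w}K_n$, where each $K_n$ is closed and nowhere dense. Let
\[ Y_n=\big\{(x_1,\dots,x_k)\in X^k\,:\,P(v(x_1),\dots,v(x_k))\in K_n\big\}. \]
These sets are relatively closed in $X^k$, and by~\eqref{eq:range} they cover it. By Fact~\ref{fact:KU}, some $Y_n$ is dense in a product $I_1\times\dots\times I_k$ of non-empty open intervals. It follows that each $X\cap I_j$ is dense in $I_j$, and that $\prod_j(X\cap I_j)\subseteq Y_n$.

Let $G_j$ be the closure of $v[X\cap I_j]$. It is compact, so $\Delta[G_j]$ is closed. As $\Delta[G_j]$ contains $X\cap I_j$, it contains~$I_j$. Since $P$ is continuous and $K_n$ is closed, $P[G_1\times\dots\times G_k]\subseteq K_n$. This contradicts Corollary~\ref{cor:compact}.
\end{proof}

\section{The continuum hypothesis}\label{sec:CH}

It remains to prove~\eqref{item:CH} of Proposition~\ref{prop:main}. This is a routine transfinite construction of the kind used in~\cite{Erdos}.

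Assume CH, and let $\seq{x_\alpha}_{\alpha<\w_1}$ enumerate~$\R$. Let $\mathcal I$ be either the null ideal or the meagre ideal, and let $\mathcal J$ be the other one. Fix $Z\in\mathcal I$ such that $\Q\subseteq Z$ and $\R\setminus Z\in\mathcal J$. Note that the preimage of a set in $\mathcal J$ under a non-constant real polynomial is again in~$\mathcal J$.

We define an increasing sequence $\seq{S_\alpha}_{\alpha<\w_1}$ of countable subsets of $Z\cap[0,\infty)$, each closed under addition and multiplication. Let $S_0$ be the set of non-negative rationals, and take unions at limit stages.

Suppose that $S_\alpha$ is given. Let $R(s,s')$ be a non-constant polynomial with coefficients in~$S_\alpha$. Then $R(t,t-x_\alpha)$ is a non-constant polynomial in~$t$: its leading coefficient is the sum of the coefficients of highest total degree in $R$, which is positive. There are only countably many such~$R$. So we can choose $t>|x_\alpha|$ such that $R(t,t-x_\alpha)\in Z$ for all of them. Let $S_{\alpha+1}$ be the closure of $S_\alpha\cup\{t,t-x_\alpha\}$ under addition and multiplication. It is a countable subset of $Z\cap[0,\infty)$.

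Let $S=\bigcup_{\alpha<\w_1}S_\alpha$. Then $S-S=\R$, so $S$ contains a Hamel basis~$H$. Every non-negative rational combination of finite products of elements of $H$ lies in $S$, and $S\subseteq Z\in\mathcal I$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

\end{document}
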